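\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\s}{\mathbf s}
\newcommand{\w}{\mathbf w}
\newcommand{\kk}{\mathbf k}
\newcommand{\D}{\mathfrak D}
\newcommand{\E}{\mathbb E}
\newcommand{\cp}[1]{\langle #1\rangle}
\newcommand{\Xin}{X_{\mathrm{in}}}
\newcommand{\Xout}{X_{\mathrm{out}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

\title{Mutations of Scattering Diagrams from One Identity}
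\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mou's theorem that the stability scattering diagram of a quiver with non-degenerate potential mutates piecewise linearly and shares its cluster chambers, with their wall-crossings, with the cluster scattering diagram. Each diagram is encoded by one group element. We check that both elements satisfy the mutation identity of Kontsevich--Soibelman, and read off the theorem from the uniqueness of a triangular factorization. Semistable modules are not used. The mutation theorem of Gross--Hacking--Keel--Kontsevich is reproved on the way, with its quantum version, by a short induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The clusters of a cluster algebra \cite{FZ} can be drawn as chambers in a real vector space. Gross--Hacking--Keel--Kontsevich \cite{GHKK} find these chambers inside the \emph{cluster scattering diagram}, a collection of walls labelled by elements of a pro-unipotent group and generated recursively from initial data. When the cluster algebra comes from a quiver, the choice of a potential gives a second diagram with values in the same group. This is Bridgeland's \emph{stability scattering diagram} \cite{Bri}, which is built from modules over the Jacobian algebra.

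The two diagrams can differ \cite{CMQ}, but Mou showed that they behave in the same way under mutations. We keep his setting. A seed $\s$ is a basis of a lattice with an integral skew-symmetric form, and $\w$ is a potential on the associated quiver. The cluster and stability diagrams are denoted by $\D_\s$ and $\D_{\s,\w}$.

\begin{theorem}[{\cite[Theorem 1.1]{Mou}}]\label{main}
Suppose that $(\s,\w)$ is non-degenerate.
\begin{enumerate}
\item For each vertex $k$, the piecewise linear map $T_k$ of \eqref{Tk} carries $\D_{\s,\w}$ to $\D_{\mu_k^-(\s,\w)}$.
\item The cluster chambers of $\D_{\s,\w}$ are those of $\D_\s$, and the two diagrams agree on every wall of these chambers.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. The detailed statements are Theorems \ref{mutation} and \ref{chambers}. They include the Hall algebra version, and Theorem \ref{quantum} adds the quantum version.

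The proof in \cite{Mou} constructs adjoint reflection functors, shows that they preserve semistability, and applies Bridgeland's description of wall-crossings by semistable modules; see \cite{LM} for a related use of reflection functors. The faces of the chambers are handled by a structure theorem for supports of scattering diagrams. Part (ii) also needs the mutation theorem for $\D_\s$ \cite[Theorem 1.24]{GHKK}. The proof of that theorem moves the walls and checks consistency again. Since the moved diagram does not obviously lie in the right completion, it requires an additional existence and uniqueness theorem \cite[Theorem 1.28]{GHKK}. A detailed account is in \cite[Section 6]{Nak}, and the quantum case is in \cite[Appendix A]{DMa}.

We work instead with the group element $g_\s$ that encodes the diagram. Writing $\E$ for the dilogarithm, we prove for both kinds of diagram the identity
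\begin{equation}\label{introid}
\E(s_k)^{-1}\,g_\s=g_{\mu_k^+(\s)}\,\E(-s_k)^{-1}
\end{equation}
and its mirror image for $\mu_k^-$. For $\D_\s$ this is an induction on degrees (Proposition \ref{idcluster}). For $\D_{\s,\w}$ it holds because a subspace is the same datum as a quotient (Proposition \ref{idmodules}). The identity gives the mutation rule at every point, including the hyperplane along which $T_k$ bends, and so the faces of the chambers need no separate theory. None of the results in the preceding paragraph is used. For Theorem \ref{main} we quote only what is needed to define its terms.

For Donaldson--Thomas series, \eqref{introid} is due to Kontsevich--Soibelman \cite[Section 8.4]{KS08}, \cite[Section 5.7]{KS11}; see also Nagao \cite{Nag} and Keller \cite[Section 4]{Kel}. Our treatment of modules and of vanishing cycles follows their idea of splitting off a simple module and comparing what remains. The comparison goes back to \cite{BGP} and \cite[Section 10]{DWZ}, and it amounts to the equivalence induced by Mou's functors. Formula \eqref{conj} expresses the two standard decompositions of a Fock--Goncharov mutation \cite{FG,Kel}, and chambers are pulled back as in \cite{GHKK,Mou}. What we add is the direct proof of \eqref{introid} from the initial data, and the reduction of the whole theorem to this identity.

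Section \ref{general} contains two lemmas on factorizations, and Section \ref{review} recalls the diagrams. The proof occupies Section \ref{mutations}. In Section \ref{applications} we recover the comparison for quivers with green-to-red sequences.

\section{Generalities on scattering diagrams}\label{general}

\subsection{Graded Lie algebras}
Let $N$ be a lattice with basis $\s=(s_i)_{i\in I}$. Let $N^+_\s$ be the set of non-zero sums of the $s_i$, and put $M_{\mathbb R}=\operatorname{Hom}(N,\mathbb R)$. An $N_\s^+$-graded Lie algebra $\mathfrak g$ over $\mathbb Q$ has a pro-unipotent group $\hat G=\exp\prod_d\mathfrak g_d$. For $g\in\hat G$ and $d\in N$ we write $g\cp d$ for the component of $\log g$ in degree $d$, which is zero if $d\notin N_\s^+$. The \emph{support} of $g$ is the set of $d$ with $g\cp d\ne0$.

For each $m\in M_{\mathbb R}$ there is a unique factorization
\[
g=g_+\,g_0\,g_-
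\]
whose factors are supported on $m>0$, $m=0$ and $m<0$ respectively. Indeed, by the Baker--Campbell--Hausdorff formula, $g\cp d$ must equal $g_+\cp d+g_0\cp d+g_-\cp d$ plus brackets of lower components. Exactly one of the three terms is allowed to be non-zero, so the equation can be solved recursively. Put $\phi_g(m)=g_0$. The recursion gives
\begin{equation}\label{triangular}
\phi_g(m)\cp d=g\cp d+R_{m,d}(g)\qquad\text{if } m(d)=0,
\end{equation}
where $R_{m,d}(g)$ is a combination of iterated brackets of two or more components of $\log g$ whose degrees add up to $d$. The coefficients depend only on $m$ and on these degrees, and not on $\s$. By uniqueness, $\phi$ commutes with homomorphisms of graded Lie algebras, and in particular with inclusions of graded subalgebras.

\begin{definition}
The \emph{scattering diagram} $\D_g$ is the function $\phi_g\colon M_{\mathbb R}\to\hat G$ together with its \emph{cells}, the path components of its level sets.
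\end{definition}

This is the consistent scattering diagram attached to $g$ in \cite{KS14,GHKK}, in the form used in \cite[Section 2]{Mou}. The value on a cell $\sigma$ is supported in $\sigma^\perp$. In codimension one it is called the \emph{wall-crossing} at $\sigma$.

\subsection{Two lemmas}

\begin{lemma}\label{peel}
Let $e,h\in\hat G$, with $e$ supported on the multiples of $s_k$.
\begin{enumerate}
\item If $m(s_k)>0$, then $\phi_{eh}(m)=\phi_h(m)$. If $m(s_k)<0$, then $\phi_{he}(m)=\phi_h(m)$.
\item If $m(s_k)=0$, then $\phi_{eh}(m)=e\,\phi_h(m)$ and $\phi_{he}(m)=\phi_h(m)\,e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $e$ is absorbed by $h_+$ or by $h_-$. In (ii), the factorizations are $eh=(eh_+e^{-1})(eh_0)h_-$ and $he=h_+(h_0e)(e^{-1}h_-e)$.
\end{proof}

Put $g^{(i)}=\exp\sum_{j\ge1}g\cp{js_i}$ and $\mathcal C_\s^\pm=\{m\mid \pm m(s_i)>0\text{ for all }i\}$. By an \emph{open face} of a simplicial cone we mean the relative interior of a face of its closure.

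\begin{lemma}\label{orthant}
Suppose that $g^{(i)}\neq1$ for all $i$.
\begin{enumerate}
\item The sign ($+$, $0$ or $-$) of each $m(s_i)$ is constant on every cell.
\item The open faces of $\mathcal C_\s^\pm$ are cells.
\item At a generic point $m$ of $s_i^\perp$ we have $\phi_g(m)=g^{(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g\mapsto g^{(i)}$ is a homomorphism, since the degrees outside $\mathbb Zs_i$ span an ideal. So $\phi_g(m)^{(i)}$ equals $g^{(i)}$ if $m(s_i)=0$, and $1$ otherwise. This gives (iii). It also shows that a level set is contained in $s_i^\perp$ or disjoint from it, whence (i). On an open face of $\mathcal C^\pm_\s$ the sign of $m(d)$ is constant for every $d\in N_\s^+$, so $\phi_g$ is constant. By (i), the cell containing this face is no larger than the face.
\end{proof}

\section{Review of the cluster and stability diagrams}\label{review}

From now on $N$ carries an integral skew-symmetric form $\{\ ,\ \}$, and its bases are called \emph{seeds}. We put $p^*(d)=\{d,\cdot\}$. The map $p^*$ need not be injective.

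\subsection{Initial data and cluster scattering diagrams}
Let $v$ be either $1$ or an indeterminate $q^{1/2}$, and let $[r]_v$ be the Laurent polynomial $(v^r-v^{-r})/(v-v^{-1})$. Let $\mathfrak g_\s$ be the Lie algebra over $\mathbb Q(v)$ with basis $x^d$, $d\in N^+_\s$, and bracket\footnote{This is the sign of \cite{GHKK,CMQ}. The opposite sign is printed in \cite{Mou}. With the other conventions of that paper, which we keep, ours is the sign that makes the integration map a homomorphism.}
\[
[x^{d_1},x^{d_2}]=[\{d_2,d_1\}]_v\,x^{d_1+d_2}.
\]
The \emph{dilogarithm} of a primitive vector $n\in N_\s^+$ is
\[
\E(n)=\exp\sum_{j\geq1}\frac{(-1)^{j-1}}{j\,[j]_v}\,x^{jn}.
\]
The \emph{initial data} of $g$ are the elements $\psi_d(g)=\phi_g(p^*(d))\cp d$. By \eqref{triangular} they can be prescribed freely for $d\in N_\s^+$, and they determine $g$.

\begin{definition}[\cite{KS14,GHKK}]
Let $g_\s$ be the element with $\psi_d(g_\s)=\sum_i\E(s_i)\cp d$ for all $d$. Its diagram is the \emph{cluster scattering diagram} $\D_\s$. It is classical if $v=1$ and quantum otherwise.
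\end{definition}

Note that $g_\s^{(i)}=\E(s_i)$, since the elements $x^{js_i}$ commute.

\begin{lemma}\label{peelinitial}
Let $e,h$ be as in Lemma \ref{peel}, for $\mathfrak g=\mathfrak g_\s$, and let $d\notin\mathbb Zs_k$. Then $\psi_d(eh)=\psi_d(h)$ if $\{d,s_k\}\geq0$, and $\psi_d(he)=\psi_d(h)$ if $\{d,s_k\}\leq0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{peel} with $m=p^*(d)$. When $\{d,s_k\}=0$, multiplying $\phi_h(m)$ by $e$ changes its component in degree $d$ only by brackets $[x^{d_1},x^{d_2}]$ with $d_1+d_2=d$ and $m(d_1)=0$. These vanish, because $\{d_2,d_1\}=m(d_1)$.
\end{proof}

\subsection{Hall algebra and stability scattering diagrams}
The quiver $Q=Q(\s)$ has $\max(\{s_i,s_j\},0)$ arrows from $i$ to $j$. Let $\w$ be a potential on $Q$, possibly an infinite sum of cycles. The finite-dimensional modules over the completed Jacobian algebra are the nilpotent representations of $Q$ annihilated by the cyclic derivatives of $\w$ \cite[Section 10]{DWZ}. Denote their category by $\mathcal A$ and their (reduced) moduli stack by $\mathfrak M=\coprod_d\mathfrak M_d$. The simple module $S_i$ has degree $s_i$, and $\cp{S_i}$ is the subcategory of direct sums of copies of $S_i$.

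We recall the definitions from \cite[Sections 5 and 11]{Bri} and \cite[Section 7]{Nag}. The \emph{Hall algebra} $H(\mathcal A)$ is the Grothendieck group of stacks over $\mathfrak M$, with scalars extended to $\mathbb Q(v)$, $v=q^{1/2}$, through the virtual Poincar\'e polynomial $\Upsilon$. Its product is convolution over short exact sequences, the left factor being the submodule. An open extension-closed subcategory $\mathcal B$ gives a graded subalgebra $H(\mathcal B)$ and an element $1_{\mathcal B}$ of its completion.

Let $\mathfrak g^{\rm reg}$ be the span, over $\mathbb Q[v^{\pm1},[j]_v^{-1}:j\geq1]$, of the elements $(v-v^{-1})^{-1}[Z\to\mathfrak M_d]$ with $Z$ a variety and $d\neq0$. It is a Lie algebra, and its completion contains $\log 1_{\mathcal A}$ \cite[Theorem 8.7]{Joy}. The \emph{integration map} $\mathcal I$ is obtained by restricting the $\mathbb Q(v)$-linear map
\begin{equation}\label{integration}
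[Z\to\mathfrak M_d]\longmapsto (v-v^{-1})\,\Upsilon(Z)\,x^d
\end{equation}
to $\mathfrak g^{\rm reg}$ and putting $v=1$. It is a homomorphism to the classical $\mathfrak g_\s$, and the induced map of groups sends $1_{\mathcal A}^{(i)}=1_{\cp{S_i}}$ to $\E(s_i)$.

\begin{definition}[\cite{Bri,Mou}]
The \emph{Hall algebra scattering diagram} is the diagram of $1_{\mathcal A}$. The \emph{stability scattering diagram} $\D_{\s,\w}$ is the diagram of $g_{\s,\w}=\mathcal I(1_{\mathcal A})$.
\end{definition}

\section{Mutations}\label{mutations}

\subsection{Mutations of seeds with potentials}
\subsubsection{} Fix a vertex $k$. The seeds $\s'=\mu_k^+(\s)$ and $\s''=\mu_k^-(\s)$ are given by $s_k'=s_k''=-s_k$ and, for $i\neq k$,
\[
s_i'=s_i+\max(\{s_k,s_i\},0)\,s_k,\qquad s_i''=s_i+\max(\{s_i,s_k\},0)\,s_k.
\]
Define
\begin{equation}\label{Tk}
\tau(d)=d+\{d,s_k\}\,s_k,\qquad T_k(m)=m+\max(m(s_k),0)\,p^*(s_k).
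\end{equation}
The map $\tau$ preserves the form and sends $\s'$ to $\s''$, so $Q(\s')=Q(\s'')$. The map $T_k$ is a homeomorphism that preserves $m(s_k)$, and $T_k(m)=m\circ\tau^{-1}$ when $m(s_k)\geq0$.

\subsubsection{} Let $\alpha$ run over the arrows of $Q$ ending at $k$, and $\beta$ over those starting at $k$. Form $\bar Q$ by deleting the vertex $k$ and adding an arrow $[\beta\alpha]$ for each path $\beta\alpha$. Then $\w$ can be read as a potential $\bar\w$ on $\bar Q$. Form $\tilde Q$ from $\bar Q$ by restoring $k$ with reversed arrows $\alpha^*,\beta^*$, and put
\[
\tilde\w=\bar\w+\sum_{\alpha,\beta}[\beta\alpha]\alpha^*\beta^*.
\]
By \cite[Section 4]{DWZ}, an automorphism of the completed path algebra fixing the vertices takes $\tilde\w$, up to cyclic equivalence, to
\begin{equation}\label{split}
\mu_k(\w)+\textstyle\sum_j\eta_j\eta_j'.
\end{equation}
Here the $\eta_j,\eta_j'$ are distinct arrows, and $\mu_k(\w)$ is a potential in the other arrows without quadratic terms. If those other arrows form no $2$-cycle, then they form $Q(\s')$. In this case $(\s,\w)$ is \emph{$k$-mutable}, and $\mu_k^\pm(\s,\w)=(\mu_k^\pm(\s),\mu_k(\w))$. We identify the module category $\mathcal A'$ of either mutation with that of $(\tilde Q,\tilde\w)$. The pair $(\s,\w)$ is \emph{non-degenerate} if all iterated mutations are defined.

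\subsubsection{} We treat three cases together: the cluster case (classical or quantum), the Hall algebra case and the stability case. In the last two, $(\s,\w)$ is assumed to be $k$-mutable. Let $g,g',g''$ be the group elements attached to $\s,\s',\s''$. Since $\s'$ and $\s''$ have the same quiver and potential,
\[
g''=\tau(g'),
\]
where $\tau$ acts by $x^d\mapsto x^{\tau(d)}$, or by regrading $H(\mathcal A')$. Put $E=g^{(k)}$ and $\bar E=(g')^{(k)}=(g'')^{(k)}$. Outside the Hall algebra case these are $\E(s_k)$ and $\E(-s_k)$. Define $h,f,h',f'$ by
\begin{equation}\label{hf}
g=Eh=fE,\qquad g'=h'\bar E,\qquad g''=\bar Ef'.
\end{equation}
The \emph{mutation identity} is the assertion
\begin{equation}\label{identity}
h=h',\qquad f=f',
\end{equation}
meaning that the components agree in every degree $d\in N$.

\subsection{The identity for cluster scattering diagrams}

\begin{proposition}\label{idcluster}
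The mutation identity holds in the classical and quantum cluster cases.
\end{proposition}

\begin{proof}
Define the \emph{level} $\ell\colon N\to\mathbb Z$ by $\ell(s_k)=0$ and $\ell(s_i)=1$ for $i\neq k$. The elements $h,f,h',f'$ are supported in positive levels. Consider a line $L=d+\mathbb Zs_k$ of positive level. By induction we may assume \eqref{identity} in all lower levels. The number $r=\{d,s_k\}$ is constant on $L$. Write $h_L=\sum_{d\in L}h\cp d$, and similarly for the other three elements.

Let $Y$ be the shift $x^d\mapsto x^{d+s_k}$, and put
\[
P(Y)=\prod_{i=1}^{|r|}\bigl(1+v^{|r|+1-2i}\,Y\bigr)=Y^{|r|}P(Y^{-1}).
\]
In the degrees of $L$, the operator $\operatorname{ad}\log E$ is
\[
\sum_{j\geq1}\frac{(-1)^{j-1}[jr]_v}{j\,[j]_v}\,Y^j=\operatorname{sgn}(r)\log P(Y).
\]
Likewise $\operatorname{ad}\log\bar E=-\operatorname{sgn}(r)\log P(Y^{-1})$, while $\tau=Y^r$. From $f=EhE^{-1}$ and $f'=\bar E^{-1}\tau(h')\bar E$ we obtain
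\begin{equation}\label{conj}
\begin{aligned}
f_L&=P(Y)h_L,& f'_L&=P(Y)h'_L&&\text{if }r\geq0,\\
h_L&=P(Y)f_L,& h'_L&=P(Y)f'_L&&\text{if }r\leq0.
\end{aligned}
\end{equation}
As $P$ is a polynomial, it acts in the same way in all the completions.

Suppose $r\geq0$. If $L$ contains a positive multiple of $s_i$ or of $s_i'$, then $i\neq k$ and $\{s_i,s_k\}\geq0$, so $s_i'=s_i$. Hence $g$ and $g'$ have the same initial data on $L$. Lemma \ref{peelinitial}, for the seeds $\s$ and $\s'$, now gives
\[
\psi_d(h)=\psi_d(g)=\psi_d(g')=\psi_d(h')\qquad(d\in L).
\]
The remainders $R_{p^*(d),d}(h)$ and $R_{p^*(d),d}(h')$ in \eqref{triangular} involve only lower levels, so they are equal. Thus $h_L=h_L'$, and $f_L=f'_L$ by \eqref{conj}.

Suppose $r\leq0$. Now $g$ and $g''$ have the same initial data on $L$, because $s_i''=s_i$ when $i\neq k$ and $\{s_i,s_k\}\leq0$. Lemma \ref{peelinitial} gives $\psi_d(f)=\psi_d(f')$ on $L$. So $f_L=f_L'$ by \eqref{triangular}, and $h_L=h'_L$ by \eqref{conj}.
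\end{proof}

\subsection{The identity for stability scattering diagrams}
Let $X$ be a nilpotent representation of $\bar Q$ on which $\partial_\rho\bar\w=0$ for every arrow $\rho$ of $Q$ not incident to $k$. Put $\Xin=\bigoplus_\alpha X_{s(\alpha)}$ and $\Xout=\bigoplus_\beta X_{t(\beta)}$, and consider the matrices
\[
c=([\beta\alpha])\colon\Xin\to\Xout,\qquad \gamma=(\partial_{[\beta\alpha]}\bar\w)\colon\Xout\to\Xin .
\]
Writing out the remaining cyclic derivatives of $\w$ and $\tilde\w$, we see that a module is such an $X$ together with the following data:
\begin{align*}
\text{in }\mathcal A:&\quad \Xin\xrightarrow{\ a\ }V_k\xrightarrow{\ b\ }\Xout,& ba&=c,& \gamma b&=0,& a\gamma&=0;\\
\text{in }\mathcal A':&\quad \Xout\xrightarrow{\ b^*}V_k'\xrightarrow{\ a^*}\Xin,& a^*b^*&=-\gamma,& ca^*&=0,& b^*c&=0.
\end{align*}
Nilpotence imposes no further condition. Apart from its first and last arrows, a long path is a long product of arrows of $\bar Q$ and, for $\mathcal A'$, of entries of $-\gamma$. These entries are combinations of paths of positive length, since $\bar Q$ has no loops.

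Define open extension-closed subcategories $\mathcal F,\mathcal T\subset\mathcal A$ and $\mathcal F',\mathcal T'\subset\mathcal A'$ by
\[
\mathcal F:\ b\text{ injective},\qquad \mathcal T:\ a\text{ surjective},\qquad
\mathcal F':\ a^*\text{ injective},\qquad \mathcal T':\ b^*\text{ surjective}.
\]
We grade $\mathcal T'$ by $\s'$ and $\mathcal F'$ by $\s''$.

\begin{proposition}\label{idmodules}
There are isomorphisms of graded algebras $H(\mathcal F)\cong H(\mathcal T')$ and $H(\mathcal T)\cong H(\mathcal F')$. With these identifications, the mutation identity holds in the Hall algebra case. It also holds in the stability case.
\end{proposition}

\begin{proof}
If $b$ is injective, then $a\gamma=0$ is equivalent to $c\gamma=0$. If $b^*$ is surjective, then $ca^*=0$ is equivalent to $c\gamma=0$. Hence $\mathcal F$ and $\mathcal T'$ are both the category of pairs $(X,U)$, with $U$ a subspace of $\Xout$, such that
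\[
c\gamma=0,\qquad \im c\subset U\subset\ker\gamma .
\]
One takes $V_k=U$ in the first case and $V'_k=\Xout/U$ in the second. The degrees agree, because $\sum_{i\neq k}(\dim X_i)(s_i'-s_i)=(\dim\Xout)s_k$. By the nine lemma, a sequence of pairs that is short exact on $X$ is short exact on $U$ if and only if it is so on $\Xout/U$. All this holds in families, with $U$ a subbundle. So the two categories have the same stacks of objects and of short exact sequences, and $H(\mathcal F)\cong H(\mathcal T')$.

In the same way $\mathcal T$ and $\mathcal F'$ are both the category of pairs $(X,U)$ with $\gamma c=0$ and $\im\gamma\subset U\subset\ker c$, where now $V_k=\Xin/U$ and $V_k'=U$. This gives the second isomorphism.

A module in $\mathcal A$ has exactly one submodule in $\cp{S_k}$ with quotient in $\mathcal F$, namely $\ker b$. It has exactly one submodule in $\mathcal T$ with quotient in $\cp{S_k}$, namely $X\oplus\im a$. The same holds in $\mathcal A'$. Therefore
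\[
1_{\mathcal A}=E\cdot1_{\mathcal F}=1_{\mathcal T}\cdot E,\qquad
1_{\mathcal A'}=1_{\mathcal T'}\cdot\bar E=\bar E\cdot1_{\mathcal F'},
\]
which is \eqref{identity} in the Hall algebra case. The two isomorphisms change neither $Z$ nor $d$ in a class $[Z\to\mathfrak M_d]$, so they commute with \eqref{integration}. Applying $\mathcal I$ gives the stability case.
\end{proof}

\subsection{Scattering diagrams under mutations}
The next statement contains Theorem \ref{main}(i). In the cluster case it is the skew-symmetric case of \cite[Theorem 1.24]{GHKK}, together with its quantization.

\begin{theorem}\label{mutation}
In each of the three cases, $T_k$ maps the cells of $\D_g$ onto the cells of $\D_{g''}$, and
\[
\phi_{g''}(T_k(m))=
\begin{cases}
\tau(\phi_g(m))&\text{if }m(s_k)>0,\\
\bar E\cdot(\phi_g(m)E^{-1})&\text{if }m(s_k)=0,\\
\phi_g(m)&\text{if }m(s_k)<0.
\end{cases}
\]
At a generic point of $s_k^\perp$, the values of $\phi_g$ and $\phi_{g''}$ are $E$ and $\bar E$.
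\end{theorem}

\begin{proof}
Apply Lemma \ref{peel} to \eqref{hf}, using $h=h'$ and $f=f'$. If $m(s_k)<0$, then $\phi_g(m)=\phi_f(m)=\phi_{g''}(m)$. If $m(s_k)=0$, then $\phi_g(m)=\phi_f(m)E$ and $\phi_{g''}(m)=\bar E\phi_f(m)$. If $m(s_k)>0$, then $\phi_g(m)=\phi_h(m)=\phi_{g'}(m)$, and $g''=\tau(g')$ gives $\phi_{g''}(m\circ\tau^{-1})=\tau(\phi_{g'}(m))$. In the Hall algebra case $\phi_h$ and $\phi_f$ take values in the completions of $H(\mathcal F)$ and $H(\mathcal T)$, so the identifications apply to them.

On each of the three regions the formula changes the values injectively. By Lemma \ref{orthant}(i), every cell of either diagram lies in one region. So the homeomorphism $T_k$ matches the cells. The last assertion is Lemma \ref{orthant}(iii).
\end{proof}

\subsection{The cluster chamber structure}
For a sequence of vertices $\kk=(k_1,\dots,k_l)$, put $\s_\kk=\mu^-_{k_l}\cdots\mu^-_{k_1}(\s)$. Let $T_\kk=T_{k_l}\cdots T_{k_1}$, where each factor is formed from the seed reached at that step. The \emph{cluster chambers} are the sets
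\[
\mathcal C^\pm_{\s,\kk}=T_\kk^{-1}(\mathcal C^\pm_{\s_\kk}).
\]
They do not depend on a potential, so the following statement contains Theorem \ref{main}(ii).

\begin{theorem}\label{chambers}
Let $\D_g$ be a cluster scattering diagram, or the Hall algebra or stability scattering diagram of a non-degenerate $(\s,\w)$.
\begin{enumerate}
\item Each cluster chamber is a simplicial cone of full dimension whose open faces are cells of $\D_g$. For each sign, the closed chambers and their faces form a simplicial cone complex $\Delta_\s^\pm$.
\item Outside the Hall algebra case, the wall-crossing at a facet is $\E(n)$, where $n$ is a primitive normal vector of the facet and lies in $N_\s^+$. In the Hall algebra case, it is the image of an element $1_{\cp{S_i}}$ of one of the seeds along $\kk$ under the successive identifications of Proposition \ref{idmodules}.
\end{enumerate}
\end{theorem}

\begin{proof}
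We first treat one chamber, by induction on $l$ for all seeds at once. For $l=0$ use Lemma \ref{orthant}. For $l>0$ put $k=k_1$. The chamber is $T_k^{-1}(\mathcal C)$, where $\mathcal C$ is a chamber for $\s''$ to which the inductive hypothesis applies. Being an open cell, $\mathcal C$ lies on one side of $s_k^\perp$. So $T_k^{-1}$ agrees on its closure with a lattice automorphism. Hence $T_k^{-1}(\mathcal C)$ is a simplicial cone, and its open faces are cells by Theorem \ref{mutation}.

By the same theorem, a facet contained in $s_k^\perp$ carries $E$, and any other facet carries the wall-crossing of the corresponding facet of $\mathcal C$, transported by $\tau^{-1}$ or by the identity. Since $\tau^{-1}(\E(n))=\E(\tau^{-1}(n))$, we obtain (ii). The vector $n$ is positive and normal to the facet because $\phi_g(m)$ is supported in $N_\s^+\cap m^\perp$.

Two cells are equal or disjoint. So the intersection $K$ of two of our closed cones is a union of common open faces. Take one of these that meets the relative interior of the convex set $K$. Its closure lies in $K$ and, being a face, contains $K$. Thus $K$ is a common face.
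\end{proof}

\begin{remark}
Using $\mu_k^+$ in place of $\mu_k^-$ transports all later data by $\tau^{-1}$. This gives the version of Theorem \ref{mutation} for $\mu_k^+$, and it leaves the cluster chambers unchanged.
\end{remark}

\subsection{The quantum stability scattering diagram}
The proof of Theorem \ref{main} is complete. For its quantum version we must check that our identifications respect the quantum integration map, a point that is implicit in \cite{Mou}.

\subsubsection{} Let $\operatorname{Rep}_d$ be the affine space of representations of $Q$ of dimension $d$, and put $\chi=\dim\mathrm{GL}_d-\dim\operatorname{Rep}_d$. The Hall algebra is spanned by families of modules $Z\to\operatorname{Rep}_d$ with $Z$ an affine variety. For polynomial $\w$, the quantum integration map is
\[
\mathcal I_q[Z\to\mathfrak M_d]=(v-v^{-1})\,v^{\chi}\,\Phi(\Tr\w,Z)\,x^d.
\]
Here $\Phi(F,Z)$ is the weight polynomial of the vanishing cycle of $F$ pulled back to $Z$, normalized by $\Phi(0,Z)=\Upsilon(Z)$. This map is a homomorphism to the quantum $\mathfrak g_\s$, and on groups it sends $1_{\cp{S_i}}$ to $\E(s_i)$; see \cite{KS08,DMe} and \cite[Section 3]{Dav}. The \emph{quantum stability scattering diagram} is the diagram of $\mathcal I_q(1_{\mathcal A})$.

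One may compute $\Phi$ from the motivic vanishing cycle, whose Hodge realization is the class of the usual one \cite[Section 3]{GLM}. We use two standard properties; see \cite[Section 2]{BJM}.
\begin{enumerate}[label=(V\arabic*)]
\item The motivic vanishing cycle is defined from the varieties of jets $\xi(t)$, with $\xi(0)=0$, such that $F(z+\xi(t))\equiv t^j\bmod t^{j+1}$. So $\Phi(F,Z)$ depends only on the series $F(z+\xi)\in\mathcal O(Z)[[\xi]]$, up to formal changes of the coordinates $\xi$ over $Z$ and addition of unused variables.
\item Adding to $F$ the product of two new variables multiplies $\Phi$ by $v^2$ (Thom--Sebastiani).
\end{enumerate}

The \emph{germ} of a family is the pair $(\Tr\w(z+\xi),\chi)$. By nilpotence it is defined even when $\w$ is not polynomial. Call two germs \emph{equivalent} if they differ by a formal change of coordinates after unused variables and products of two new variables have been added to each, every product lowering $\chi$ by $2$. This is an equivalence relation. By (V1) and (V2), equivalent germs of polynomial potentials have the same value of $v^\chi\Phi$.

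\begin{lemma}\label{germs}
Families that correspond under Proposition \ref{idmodules} have equivalent germs, Zariski locally on $Z$.
\end{lemma}

\begin{proof}
The automorphism giving \eqref{split} induces a formal change of coordinates, and $\Tr\sum\eta_j\eta_j'$ is a sum of products of the deleted variables in pairs. So it suffices to compare $\w$ with $\tilde\w$. We treat $\mathcal F$ and $\mathcal T'$. The other case follows by transposing all matrices.

Locally write $\Xout=U\oplus U'$ with free summands. Near the first family use coordinates $u,b_1,c_1$ in place of $a,b$, and near the second use $u,b_2,c_1,y$ in place of $b^*,c$, where
\[
b=\begin{pmatrix}1\\u\end{pmatrix}b_1,\quad c_1=b_1a;\qquad\quad
b^*=b_2\begin{pmatrix}-u&1\end{pmatrix},\quad c=\begin{pmatrix}c_1\\uc_1+y\end{pmatrix}.
\]
On the families themselves $b_1,b_2$ are identities and $u,y$ vanish. At $y=0$ we have $\Tr\bar\w=\Tr\w$. So $\Tr\bar\w=\Tr\w+\Tr(\theta y)$, for a matrix of series $\theta$ not involving $a^*$. As $b^*c=b_2y$,
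\[
\Tr\tilde\w=\Tr\w+\Tr(y'y),\qquad y'=a^*b_2+\theta .
\]
The matrix $y'$ vanishes on the family, which is critical, and it can replace $a^*$ as a coordinate. The variables $b_1,b_2$ are now unused, and in $\chi$ they cancel $\mathrm{GL}(U)$ and $\mathrm{GL}(U')$. Hence $\chi$ drops by twice the number of entries of $y$, as required.
\end{proof}

\begin{theorem}\label{quantum}
Theorem \ref{mutation} holds for quantum stability scattering diagrams whenever $\w$ and $\mu_k(\w)$ are polynomial. Theorem \ref{chambers} holds for them whenever $\w$ is polynomial and non-degenerate.
\end{theorem}

\begin{proof}
By Lemma \ref{germs}, applying $\mathcal I_q$ to Proposition \ref{idmodules} gives \eqref{identity}, and hence the first assertion. If all iterated mutations of $\w$ are polynomial, the proof of Theorem \ref{chambers} applies unchanged.

In general, let $\phi$ be the function of the quantum diagram. It is the image of the Hall algebra function under $\mathcal I_q$, so it is constant on each open face of a cluster chamber. The logarithm of the Hall algebra wall-crossing at a facet is transported from some $\log1_{\cp{S_i}}$. The latter is a combination of the points $S_i^{\oplus j}$, whose germs $(0,j^2)$ are polynomial. Applying Lemma \ref{germs} at each step shows that $\phi=\E(n)$ on the facet.

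It remains to see that an open face $\sigma$ is a whole cell. Let $m\in\sigma$, and let $m'$ be a nearby point of an open facet adjacent to $\sigma$, with normal $n$. Only finitely many degrees $d$ enter the computation of $\phi(m')\cp n$. For $m'$ close to $m$, the sign of $m'(d)$ is that of $m(d)$ whenever the latter is non-zero. So $\phi_{\phi(m)}(m')\cp n=\phi(m')\cp n\neq0$, and $n$ lies in the span of the support of $\phi(m)$. These normals span $\sigma^\perp$, so the support spans exactly $\sigma^\perp$. The level set of $\phi(m)$ therefore lies in the linear span of $\sigma$. It misses the proper faces of $\sigma$, where the support spans a larger space. Thus $\sigma$ is one of its path components.
\end{proof}

\section{An application}\label{applications}

The quiver $Q(\s)$ has a \emph{green-to-red sequence} if $\mathcal C_\s^-=\mathcal C^+_{\s,\kk}$ for some $\kk$. The usual argument with a lowest-order difference recovers the following result of Mou \cite[Corollary 1.2]{Mou} and Qin \cite{Qin}.

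\begin{corollary}
If $(\s,\w)$ is non-degenerate and $Q(\s)$ has a green-to-red sequence, then $\D_{\s,\w}=\D_\s$. For polynomial $\w$ the quantum diagrams are equal as well.
\end{corollary}

\begin{proof}
The chambers $\mathcal C_\s^+$ and $T_k^{-1}(\mathcal C^+_{\s''})=\mathcal C^+_{\s''}$ share a facet, and hence so do any two consecutive chambers along $\kk$. So some path from $\mathcal C_\s^+$ to $\mathcal C_\s^-$ stays in cluster chambers and their open facets, where the two diagrams agree. Suppose that the two group elements differ, and let $d\in N_\s^+$ be a minimal degree in which they do. By \eqref{triangular} the diagrams differ at every point of $d^\perp$. But the path meets $d^\perp$.
\end{proof}

\end{document}
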